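\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mX}{\mathcal X}
\newcommand{\mM}{\mathcal M}
\newcommand{\rR}{\rho_{\mathcal R}}
\newcommand{\rE}{\rho_{\mathcal E}}
\newcommand{\pto}{\stackrel{P}{\to}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{How many covariates can a unified test for regression discontinuity designs handle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joint diagnostic tests for regression discontinuity designs are most needed when there are many covariates, but the joint normality theorem behind them holds their number $d$ fixed. We let $d$ grow, assuming only bounded fourth moments and allowing arbitrary correlations. Over rectangles, the error of the normal approximation to the centered balance and density estimators is at most $C\{\sum_k(nh_k)^{-1}\}^{1/4}$, where the $h_k$ are the bandwidths and $C$ does not depend on $d$. With a common bandwidth $h$ the bound is of order $(d/nh)^{1/4}$, and this order is attained for every $2\le d\le nh$. When smoothing bias is negligible, the Max and standardized Wald tests have the correct asymptotic size for all such designs if and only if $d=o(nh)$. For the default tuning the range is $d=o(n^{4/5})$, and beyond it no valid test keeps the detection rate of the standardized Wald test. The main tool is a dimension-free Berry--Esseen inequality for rectangles.
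\end{abstract}

\section{Introduction}

Researchers who use a regression discontinuity (RD) design check that neither the density of the running variable \cite{McC} nor the means of predetermined covariates \cite{Lee} jump at the cutoff. Fusejima, Ishihara and Sawada \cite{FIS}, hereafter FIS, show that running these checks separately produces many false alarms. Their main result (Theorem 3.1) is the joint asymptotic normality of the local polynomial estimators of $d$ mean jumps and the density jump. From it they obtain a Max test and a standardized Wald (sWald) test.

However, that theorem holds $d$ fixed and gives no rate. The median study in their survey runs $12$ tests, each based only on observations near the cutoff. In their simulations with $25$ independent covariates and $n=500$, the two nominal $5\%$ tests reject with frequencies $11.6\%$ and $3.4\%$. A theory with fixed $d$ cannot say how many covariates are too many.

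In this study, we answer that question under the moment conditions of FIS, imposed uniformly over the covariates. The relevant quantity is $\Lambda=\sum_k(nh_k)^{-1}$, the sum of the reciprocal effective sample sizes. The normal approximation has error at most $C\Lambda^{1/4}$ over all rectangles, and it holds over axis-parallel centered ellipsoids whenever $\Lambda\to0$. No condition is placed on the correlations or on the ratios of the bandwidths. Both feasible tests remain valid when $\Lambda\to0$. For a common bandwidth we prove the converses: the rate over rectangles is optimal, and both approximations and both tests can fail as soon as $d/(nh)$ stays away from zero.

This study contributes to the theory of RD diagnostics, which rests on the univariate results of \cite{CCT,CJM} and on the asymptotic orthogonality of the balance and density estimators found by FIS. Earlier work on RD designs with many covariates \cite{AOS,KR} uses them to estimate one treatment effect, rather than testing all of them.

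We also contribute to high-dimensional Gaussian approximation \cite{CCK13,CCK17,CCKK22}. Consider $N$ independent summands whose coordinates have bounded fourth moments. The critical dimension for rectangles is located at $N^{1\pm\epsilon}$ in \cite{ZW,KP}. The best bound we know is due to Chernozhukov, Chetverikov, Kato and Koike \cite[Theorem 2(ii)]{CCKK26}. In this setting it gives $Cg\,(d/N)^{1/4}$, where the expected Gaussian maximum $g$ can be of order $\sqrt{\log d}$. Our Theorem \ref{thm:free} removes $g$, which yields the exact order, and it allows each coordinate its own effective sample size. For Euclidean balls, the range $d=o(N)$ is known for sample means \cite{FK}; see also \cite{XZW} and, for sharp rates under spectral and directional moment conditions, \cite{NSSU}. Our argument for ellipsoids is a standard invariance argument of the kind used in \cite{XZW}.

For rectangles we borrow Nazarov's geometric argument \cite{Naz}, smoothing by a differentiable norm \cite{PR}, Slepian interpolation with a recursive bound on boundary layers \cite{CCK13,CCKK22}, and Gaussian integration by parts in the cubic term, which is also used in \cite{CCKK26}. The new ingredient is to smooth each face on a scale inversely proportional to its distance from the origin. The derivatives then grow, but the growth is offset by the small probability of reaching that face.

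Section \ref{sec:main} presents the joint normality result and its consequences for the tests. Section \ref{sec:sharp} shows that these results are sharp, Section \ref{sec:ext} asks whether another test can do better, and Section \ref{sec:concl} concludes. Appendix \ref{app} contains all proofs.

\section{Unified tests based on joint normality with many covariates}\label{sec:main}

Let $(X_i,Z_{i1},\dots,Z_{id})$, $i\le n$, be a random sample, where $X_i$ is the running variable and the cutoff is $0$. Both $d\ge1$ and the distribution may depend on $n$. Write $F$ and $f$ for the distribution function and density of $X_i$, and set
\[
\mu_k(x)=E[Z_{ik}\mid X_i=x],\qquad \eps_{ik}=Z_{ik}-\mu_k(X_i),\qquad \sigma_{jk}(x)=E[\eps_{ij}\eps_{ik}\mid X_i=x].
\]
A subscript $\pm$ denotes a one-sided limit at $0$. The null hypothesis $H_0$ states that $\tau_k=\mu_{k+}-\mu_{k-}$, $k\le d$, and $\tau_f=f_+-f_-$ all vanish. Unless stated otherwise, $k$ ranges over $\{1,\dots,d,f\}$.

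\subsection{New joint normality result}

We use the estimators of FIS. For $k\le d$, fit a polynomial of order $l\ge0$ to $Z_{ik}$ on each side of the cutoff by least squares with weights $K(X_i/h_k)$. Then $\hat\tau_k$ is the right intercept minus the left one. For the density, fit polynomials of order $p\ge1$ to $\tilde F(X_i)$ with weights $K(X_i/h_f)$, where $\tilde F$ is the empirical distribution function. Then $\hat\tau_f$ is the right slope minus the left one. Singular fits are assigned arbitrary values. The constants $c_0,C_0,x_0>0$ below do not depend on $n$ or $d$.

\begin{assumption}\label{a1}
For $0<|x|<x_0$ and $k\le d$, we have $c_0\le f(x)\le C_0$, $\sigma_{kk}(x)\ge c_0$ and $E[\eps_{ik}^4\mid X_i=x]\le C_0$.
\end{assumption}

\begin{assumption}\label{a2}
The kernel $K$ is symmetric, bounded and nonnegative, is positive and continuous on $(-1,1)$, and vanishes outside $[-1,1]$. The bandwidths are nonrandom and smaller than $x_0/2$.
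\end{assumption}

\begin{assumption}\label{a3}
On $(-x_0,0)\cup(0,x_0)$, the derivatives of each $\mu_k$ of orders $1,\dots,l+2$ and those of $f$ of orders $1,\dots,p+1$ exist and are bounded by $C_0$.
\end{assumption}

Let $\bar\tau_k$ be the estimator computed with $\mu_k(X_i)$ in place of $Z_{ik}$, or with $F$ in place of $\tilde F$ if $k=f$. Let $b_k$ be the estimator computed with $\mu_{k\pm}^{(l+1)}X_i^{l+1}/(l+1)!$ in place of $Z_{ik}$, or with $f_\pm^{(p)}X_i^{p+1}/(p+1)!$ in place of $\tilde F(X_i)$. These are the leading bias terms of FIS.\footnote{For the density we use the factorial that appears in the proof of their Lemma A.1.} Define
\[
T^\circ_k=\sqrt{nh_k}\,(\hat\tau_k-\bar\tau_k),\qquad T_k=\sqrt{nh_k}\,(\hat\tau_k-\tau_k-b_k),
\]
\[
\Lambda=\sum_k\frac1{nh_k},\qquad \Upsilon=\sum_{k\le d}(nh_k^{2l+5})^2+(nh_f^{2p+3})^2 .
\]
For random vectors $U,U'$, let $\rR(U,U')$ be the supremum of $|P(U\in A)-P(U'\in A)|$ over all products of intervals $A$. Let $\rE(U,U')$ be the same supremum over the sets $\{x:\sum_kw_kx_k^2\le r\}$ with $w_k\ge0$.

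\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{a1} and \ref{a2} hold. Let $G\sim N(0,V)$, where
\[
V=\begin{pmatrix}V_Z&0\\0&V_{ff}\end{pmatrix}
\]
is the nonrandom matrix in \eqref{eq:V}. Then $c\le V_{kk}\le C$ for all $k$, and
\[
\rR(T^\circ,G)\le C\Lambda^{1/4},\qquad \rE(T^\circ,G)\le C\Lambda^{1/14}.
\]
If Assumption \ref{a3} also holds, then
\[
\rR(T,G)\le C(\Lambda+\Upsilon)^{1/4},\qquad \rE(T,G)\le C(\Lambda+\Upsilon)^{1/14}.
\]
The positive constants $c,C$ depend only on $c_0,C_0,x_0,K,l,p$.
\end{theorem}

\begin{remark}[Fixed $d$]
For fixed $d$ and a fixed distribution, the rate conditions of FIS imply $\Lambda+\Upsilon\to0$. When the $\sigma_{jk}$ have one-sided limits and the bandwidth ratios converge, $V$ tends to their covariance matrix, and we recover their Theorem 3.1. We do not need their condition $nh_f^2\to\infty$; the supplement to \cite{CJM} already remarks that it can be dropped at a boundary point.
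\end{remark}

\begin{remark}[Default tuning]
Take $l=1$ and $p=2$, with all bandwidths of the MSE-optimal order $n^{-1/5}$. Then $\Lambda$ and $\Upsilon$ are both of order $d/n^{4/5}$, so the bias imposes no further restriction on $d$.
\end{remark}

Theorem \ref{thm:main} rests on the following inequality. We write $|\cdot|_q$ for the entrywise $\ell_q$ norm of a vector or matrix, and $\|M\|_*=|M|_4+|\diag M|_2$.

\begin{theorem}\label{thm:free}
Let $\xi_1,\dots,\xi_n$ be independent centered vectors in $\R^d$, and let $W=\sum_i\xi_i$ have covariance matrix $\Sigma$. Let $G\sim N(0,R)$, where $R$ is any correlation matrix, and let $\delta\in\R^d$. Set
\[
\beta=\sum_iE|\xi_i|_4^4,\qquad \omega=\beta^{1/4}+\|\Sigma-R\|_*^{1/2}+|\delta|_4 .
\]
Then $\rR(W+\delta,G)\le C\omega$ and $\rE(W+\delta,G)\le C\omega^{2/7}$, where $C$ is an absolute constant.
\end{theorem}

\subsection{The unified tests}

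As in FIS, the tests correct for bias by raising the polynomial orders. In this subsection, $\hat\tau_k$, $T^\circ$ and $V$ therefore refer to orders $l+1$ and $p+1$, while $\Upsilon$ is unchanged. Put $\hat T_k=\sqrt{nh_k}\,\hat\tau_k$, which for $k\le d$ has the form $\sum_ia_{ik}Z_{ik}$. Fix $J\ge1$, and let $\mathcal N(i)$ index the $J$ nearest neighbors of $X_i$ on its side of the cutoff. For $j,k\le d$, the covariance estimator of \cite{CCT,FIS} is
\[
\hat V_{jk}=\sum_ia_{ij}a_{ik}\hat\eps_{ij}\hat\eps_{ik},\qquad
\hat\eps_{ik}=\sqrt{\tfrac J{J+1}}\Big(Z_{ik}-\frac1J\sum_{m\in\mathcal N(i)}Z_{mk}\Big),
\]
and $\hat V_{kf}=0$.

\begin{assumption}\label{a4}
Each $\sigma_{jk}$ is $C_0$-Lipschitz on $(-x_0,0)$ and on $(0,x_0)$, and $\hat V_{ff}/V_{ff}\pto1$.
\end{assumption}

FIS use the same Lipschitz condition for the nearest-neighbor estimator. Up to $O(h_f)$, $V_{ff}$ is a known multiple of $f_++f_-$, so the plug-in estimator is one valid choice of $\hat V_{ff}$.

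Let $\tilde T_k=\hat T_k/\hat V_{kk}^{1/2}$, and let $R$ and $\hat R$ be the correlation matrices of $V$ and $\hat V$. The \emph{sWald test} rejects when $|\tilde T|_2^2$ exceeds the $(1-\alpha)$-quantile of $|N(0,\hat R)|_2^2$. The \emph{Max test} is defined in the same way with $|\cdot|_\infty$.

\begin{proposition}\label{prop:tests}
Suppose that Assumptions \ref{a1}--\ref{a4} hold and that $\Lambda+\Upsilon\to0$. Under $H_0$, the rejection probability of each test tends to $\alpha$. With $\theta_k=\sqrt{nh_k/V_{kk}}\,\tau_k$, the power of the sWald test tends to one if $|\theta|_2^2/|R|_2\to\infty$, and that of the Max test tends to one if $|\theta|_\infty^2/\log(ed)\to\infty$.
\end{proposition}

\section{Sharpness of the results}\label{sec:sharp}

In this section, $X_i$ is uniform on $[-1,1]$, all bandwidths equal $h<1/2$, and $N=nh$. Hence $\Lambda=(d+1)/N$. Every design below has $\mu_k\equiv0$ and constant $\sigma_{jk}$. Thus $H_0$ holds, there is no smoothing bias, and $T=T^\circ$.

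\begin{proposition}\label{prop:rate}
There are $c,N_0>0$ such that, for all $d\ge2$ and $N\ge N_0$, some design satisfying Assumption \ref{a1} with absolute constants has
\[
\rR(T,G)\ge c\min\{1,d/N\}^{1/4}.
\]
\end{proposition}

\begin{proposition}\label{prop:fail}
Suppose that $N\to\infty$, $d\ge\gamma N$ for some $\gamma>0$, and $\hat V_{ff}/V_{ff}\pto1$. Let $\epsilon\in(0,1/12)$. Each of the following holds, for all large $n$, along some sequence of designs that satisfies Assumption \ref{a1} with constants not depending on $n$.
\begin{enumerate}
\item[(a)] The sWald test rejects with probability at least $1-3\epsilon$.
\item[(b)] $\rE(T,G)\ge1/3$.
\item[(c)] The Max test rejects with probability at most $\epsilon$.
\end{enumerate}
\end{proposition}

Consider a common bandwidth with $N\to\infty$ and $\Upsilon\to0$. By these results, each of the two approximations and each of the two tests is asymptotically exact for all designs satisfying our assumptions if and only if $d=o(nh)$.

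\section{Extension: can another test do better?}\label{sec:ext}

One might hope to remove the restriction on $d$ by modifying the statistic. An argument in the spirit of \cite{BS} shows that this must cost power. Let $S=l+2$, and fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ that vanishes on $[1,\infty)$. For $t\in(0,1)$, let $Q_t$ be the design with $X_i$ uniform on $[-1,1]$ and
\[
Z_{ik}=m_t(X_i)+g_{ik},\qquad m_t(x)=t\,\chi(x/t^{1/S})1\{x\ge0\},
\]
where the $g_{ik}$ are independent standard normal variables. Every covariate jumps by $t$, and our assumptions hold uniformly in $t$. Put $t^*_n=(n\sqrt d)^{-S/(2S+1)}$ and $d_n^*=n^{4S/(4S+3)}$.

\begin{proposition}\label{prop:barrier}
\begin{enumerate}
\item[(a)] If $d/d_n^*\to0$ and $t_n/t_n^*\to\infty$, there are bandwidths with $\Lambda+\Upsilon\to0$ for which the power of the sWald test against $Q_{t_n}$ tends to one.
\item[(b)] If $d/d_n^*\to\infty$, there is a sequence with $t_n/t_n^*\to\infty$ that has the following property. Any test with asymptotic level $\alpha$ along all null sequences satisfying Assumptions \ref{a1}, \ref{a3} and \ref{a4} has asymptotic power at most $\alpha$ against $Q_{t_n}$.
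\end{enumerate}
\end{proposition}

For $l=1$ we have $d_n^*=n^{4/5}$, which is the range reached by the default tuning.

\section{Conclusion}\label{sec:concl}

The unified tests remain valid with many covariates, as long as $\sum_k(nh_k)^{-1}$ is small. We recommend reporting this sum with the tests, since the approximation error can be as large as its fourth root.

Three questions remain open. We do not claim that the exponent $1/14$ for ellipsoids is optimal; only the range $d=o(nh)$ is shown to be. Our lower bounds concern a common bandwidth. Finally, like the theorem of FIS, our results treat the bandwidths as nonrandom.

\appendix
\section{Formal results}\label{app}

\subsection{Setup and notation}

Write $\kappa_k=1/(nh_k)$ and $\mX=(X_1,\dots,X_n)$. In the upper bounds we may assume that $\Lambda$ is below a small constant. Let $r(u)=(1,u,u^2,\dots)^\top$ have the order used for coordinate $k$, and let $e_0,e_1$ be the first two unit vectors. Define $\psi_{k+}(u)=r(u)K(u)1\{u\ge0\}$, $\psi_{k-}(u)=r(u)K(u)1\{u<0\}$ and
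\[
\Gamma_{k\pm}=\int\psi_{k\pm}(u)r(u)^\top f(h_ku)\,du,\qquad
\hat\Gamma_{k\pm}=\kappa_k\sum_i\psi_{k\pm}(X_i/h_k)r(X_i/h_k)^\top .
\]
The eigenvalues of $\Gamma_{k\pm}$ lie in $[c,C]$. For $k\le d$, put $L_k=e_0^\top(\Gamma_{k+}^{-1}\psi_{k+}-\Gamma_{k-}^{-1}\psi_{k-})$. Let $L_f$ vanish outside $[-1,1]$ and equal
\[
\int_v^1e_1^\top\Gamma_{f+}^{-1}\psi_{f+}(u)f(h_fu)\,du\quad(v\ge0),\qquad
\int_{-1}^ve_1^\top\Gamma_{f-}^{-1}\psi_{f-}(u)f(h_fu)\,du\quad(v<0).
\]
The matrix $V$ is given by
\begin{equation}\label{eq:V}
V_{jk}=\frac{E[L_j(X_i/h_j)L_k(X_i/h_k)\sigma_{jk}(X_i)]}{\sqrt{h_jh_k}}\quad(j,k\le d),\qquad
V_{ff}=\frac{\Var L_f(X_i/h_f)}{h_f}.
\end{equation}
The functions $L_k$ are bounded. Moreover, $\int_0^1L_k(u)f(h_ku)\,du=1$ for $k\le d$, and $\int_0^1L_f=1=-\int_{-1}^0L_f$. The Cauchy--Schwarz inequality therefore gives $c\le V_{kk}\le C$. Our two classes of sets and the two tests are invariant under rescaling of coordinates. Except in the counterexamples, we thus assume that $V=R$ has unit diagonal.

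Let $\Omega$ be the event that, for every $k$, the interval $[-2h_k,2h_k]$ contains at most $Cnh_k$ of the $X_i$, and $|\hat\Gamma_{k\pm}-\Gamma_{k\pm}|_2$ is at most half the least eigenvalue of $\Gamma_{k\pm}$. By Rosenthal's and Chebyshev's inequalities,
\begin{equation}\label{eq:Omega}
E|\hat\Gamma_{k\pm}-\Gamma_{k\pm}|_2^4\le C\kappa_k^2,\qquad P(\Omega^c)\le C\Lambda .
\end{equation}
On $\Omega$, for $k\le d$,
\begin{equation}\label{eq:a}
T_k^\circ=\sum_ia_{ik}\eps_{ik},\qquad |a_{ik}|\le C\sqrt{\kappa_k}\,1\{|X_i|\le h_k\},
\end{equation}
where $a_{ik}$ is $\sqrt{\kappa_k}L_k(X_i/h_k)$ with $\hat\Gamma$ in place of $\Gamma$. The weights on either side sum to $\pm\kappa_k^{-1/2}$. Hence each side has at least $cnh_k$ observations with $|a_{ik}|\ge c\sqrt{\kappa_k}$. Let $V^{\mX}=\Cov((T^\circ_k)_{k\le d}\mid\mX)$.

Replacing $x$ by $(x,-x)$ turns rectangles into orthants $\{x\le t\}$ and changes $\beta$, $\|\cdot\|_*$ and $|\cdot|_4$ by constant factors. It therefore suffices to treat orthants. Given $t\in\R^d$ and $\eta\in(0,1]$, set $w_k=1+|t_k|$ and $\eta/w=(\eta/w_k)_k$. Fix a smooth nonincreasing function $g$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and define the $C^4$ function
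\[
\varphi(x)=g\Big(\sum_ky_k^5\Big),\qquad y_k=w_k(x_k-t_k)_+/\eta .
\]
Then $1\{x\le t\}\le\varphi(x)\le1\{x\le t+\eta/w\}$. Let $I(x)$ be the difference of these two indicators, and let $I_k(x)=1\{0<y_k\le1\}$.

\subsection{Preliminary lemmas}

In the first three lemmas the constants are absolute. Gaussian vectors $G,G_0,G_1$ are centered and have variances in $[1/2,2]$, except in Lemma \ref{lem:anti}(d).

\begin{lemma}\label{lem:anti}
\begin{enumerate}
\item[(a)] $P(G\le t+\eta/w)-P(G\le t-\eta/w)\le C\eta$.
\item[(b)] $\rR(G+\delta,G)\le C|\delta|_4$.
\item[(c)] For any random vectors $U,U'$,
\[
\rR(U',G)\le\rR(U,G)+C\eta+P\big(\max_k(1+|U_k|)|U_k'-U_k|>\eta/2\big).
\]
\item[(d)] If $G\sim N(0,\Sigma)$ with $\Sigma\ne0$, then $P(r\le|G|_2^2\le r+\epsilon|\Sigma|_2)\le C\sqrt\epsilon$ for all $r$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $s\in(0,1]$.
\begin{enumerate}
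\item[(a)] $E[(1+G_k^4)w_k^8I_k(z+sG)]\le C(1+z_k^8)\eta/s$ for all $z\in\R^d$.
\item[(b)] $|D^4\varphi(x)[u^1,\dots,u^4]|\le C\eta^{-4}\sum_{j=1}^4\sum_kw_k^4I_k(x)(u_k^j)^4$.
\item[(c)] Let $\mM$ be a matrix that is jointly Gaussian with $G$, possibly constant, and put $m_{jk}=(E\mM_{jk}^2)^{1/2}$. Let $Y$ be independent of $(G,\mM)$ with $\max_kEY_k^8\le C$, and put $x=Y+sG$. Then
\[
E|\langle D^2\varphi(x),\mM\rangle|\le C\eta^{-2}s^{-1/2}\|m\|_*\{EI(x)+\eta\}.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:clt}
\begin{enumerate}
\item[(a)] If $G_j\sim N(0,\Sigma_j)$, then $\rR(G_0,G_1)\le C\|\Sigma_1-\Sigma_0\|_*^{1/2}$.
\item[(b)] In the setting of Theorem \ref{thm:free}, suppose that $|\xi_i|_\infty\le2$ and $\Sigma_{kk}\in[1/2,2]$. Then $\rR(W,N(0,\Sigma))\le C\beta^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:design}
Under Assumptions \ref{a1} and \ref{a2}:
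\begin{enumerate}
\item[(a)] $E[\|V^{\mX}-V_Z\|_*^21_\Omega]\le C\Lambda$.
\item[(b)] $\rR(T_f^\circ,N(0,1))\le C\Lambda^{1/4}$.
\end{enumerate}
\end{lemma}

\subsection{Covariance matrix estimation}

\begin{lemma}\label{lem:nn}
Under Assumptions \ref{a1}--\ref{a4}, if $\Lambda\to0$, then:
\begin{enumerate}
\item[(a)] $\|\hat V-R\|_*\pto0$.
\item[(b)] $\max_k\{1+(T_k^\circ)^2\}|\hat V_{kk}-1|\pto0$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of the results}

\begin{proof}[Proof of Lemma \ref{lem:anti}]
For (a) and (b), we may add a small independent Gaussian vector and pass to the limit, so assume that $G$ is nondegenerate. Write $G_k=\sigma_k\langle\nu_k,\zeta\rangle$, with $\zeta$ standard normal and unit vectors $\nu_k$. The function $H(t)=P(G\le t)$ satisfies
\[
\partial_kH(t)=\sigma_k^{-1}\phi(t_k/\sigma_k)\gamma_k,\qquad \gamma_k=P(G_j\le t_j\text{ for }j\ne k\mid G_k=t_k),
\]
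where $\phi$ and $\Phi$ are the standard normal density and distribution function.

Following \cite{Naz}, consider the points $y+a\nu_k$ with $a>0$ and $y$ in the relative interior of the $k$th facet of the polyhedron $\{\zeta:G\le t\}$. This set has probability $\gamma_k\{1-\Phi(t_k/\sigma_k)\}$. The sets are disjoint for different $k$, because $y$ is the point of the polyhedron nearest to $y+a\nu_k$. Hence $\sum_k\gamma_k\{1-\Phi(t_k/\sigma_k)\}\le1$. Since $\phi(u)\le(1+|u|)\{1-\Phi(u)\}$ and $\phi(u)^{4/3}\le C\{1-\Phi(u)\}$, we obtain
\[
\sum_k\frac{\partial_kH(t)}{1+|t_k|}\le C,\qquad |\nabla H(t)|_{4/3}\le C\qquad\text{for all }t.
\]
Integrating the first bound along $t+a/w$, $|a|\le\eta$, gives (a). The second bound and H\"older's inequality give (b).

For (c), suppose that the maximum is at most $\eta/2$. If $t_k$ lies between $U_k$ and $U_k'$, then $w_k\le2(1+|U_k|)$, and so $|U_k'-U_k|\le\eta/w_k$. Thus $U\le t-\eta/w$ implies $U'\le t$, which in turn implies $U\le t+\eta/w$. Now apply (a).

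For (d), scale so that $|\Sigma|_2=1$, and let $\lambda_j$ be the eigenvalues of $\Sigma$. The characteristic function of $|G|_2^2$ has modulus $\prod_j(1+4u^2\lambda_j^2)^{-1/4}\le(1+4u^2)^{-1/4}$. Esseen's concentration inequality bounds the probability by $C\epsilon\int_0^{1/\epsilon}(1+4u^2)^{-1/4}du\le C\sqrt\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
If $I_k(z+sG)=1$, then $G_k$ lies in a fixed interval of length at most $\eta/s$, and $w_k\le2+|z_k|+|G_k|$. A Gaussian density times a polynomial is bounded, so (a) follows.

The derivatives of $\varphi$ vanish unless $0<\Psi<1$, where $\Psi=\sum_ky_k^5$. On that set $I=1$, and for $1\le j\le4$ H\"older's inequality gives
\[
|D^j\Psi[u^1,\dots,u^j]|\le C\eta^{-j}\sum_ky_k^{5-j}\prod_{a\le j}|w_ku_k^a|\le C\eta^{-j}\prod_{a\le j}|(w_kI_ku_k^a)_k|_5 .
\]
The chain rule, the inequality $|\cdot|_5\le|\cdot|_4$ and the arithmetic--geometric mean inequality yield (b).

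For (c), note that $|(y_k^3)_k|_2\le1$ and $|(y_k^4)_k|_{4/3}\le1$ when $\Psi<1$. Hence
\begin{align*}
|\langle D^2\varphi,\mM\rangle|
&\le C\eta^{-2}I\Big\{\sum_ky_k^3w_k^2|\mM_{kk}|+\sum_{j,k}y_j^4y_k^4w_jw_k|\mM_{jk}|\Big\}\\
&\le C\eta^{-2}I\Big\{\Big(\sum_kw_k^4I_k\mM_{kk}^2\Big)^{1/2}+\Big(\sum_{j,k}w_j^4w_k^4I_jI_k\mM_{jk}^4\Big)^{1/4}\Big\}.
\end{align*}
Suppose that $w_j\le w_k$. Joint normality gives $E[\mM_{jk}^4\mid G_k]\le Cm_{jk}^4(1+G_k^4)$. Applying (a) conditionally on $Y$, we get $E[w_j^4w_k^4I_jI_k\mM_{jk}^4]\le Cm_{jk}^4\eta/s$. Similarly, $E[w_k^4I_k\mM_{kk}^2]\le Cm_{kk}^2\eta/s$. By H\"older's inequality, the expectation in (c) is at most
\[
C\eta^{-2}\big\{(EI)^{1/2}(\eta/s)^{1/2}|\diag m|_2+(EI)^{3/4}(\eta/s)^{1/4}|m|_4\big\},
\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
For (a), let $G_v\sim N(0,(1-v)\Sigma_0+v\Sigma_1)$. Then
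\[
E\varphi(G_1)-E\varphi(G_0)=\tfrac12\int_0^1E\langle D^2\varphi(G_v),\Sigma_1-\Sigma_0\rangle\,dv .
\]
Apply Lemma \ref{lem:smooth}(c) with $Y=0$ and $s=1$, and use Lemma \ref{lem:anti}(a). This gives
\[
P(G_1\le t)-P(G_0\le t)\le C\eta+C\|\Sigma_1-\Sigma_0\|_*/\eta .
\]
Exchange the two vectors and take $\eta=\min\{1,\|\Sigma_1-\Sigma_0\|_*^{1/2}\}$.

For (b), let $(G,\mM)$ be centered Gaussian, independent of the $\xi_i$, with the same covariances as $(W,\sum_i\xi_i\xi_i^\top)$. With $\beta_k=\sum_iE\xi_{ik}^4$, we have $m_{jk}^2\le\sum_iE\xi_{ij}^2\xi_{ik}^2\le\sqrt{\beta_j\beta_k}$. Thus $\|m\|_*\le2\sqrt\beta$. By Rosenthal's inequality, the eighth moments of $W_k$ and $W_k-\xi_{ik}$ are bounded. Let $\Delta=\sup_t|P(W\le t)-P(G\le t)|$.

For $v\in(0,1)$, put $s=\sqrt{1-v}$, $x_v=\sqrt v\,W+sG$ and $x^i=x_v-\sqrt v\,\xi_i$. Let $\xi_i^*$ be a copy of $\xi_i$ independent of everything else. Gaussian integration by parts gives
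\[
2\frac d{dv}E\varphi(x_v)=\sum_i\big\{v^{-1/2}ED\varphi(x_v)[\xi_i]-ED^2\varphi(x_v)[\xi_i^*,\xi_i^*]\big\}.
\]
We expand around $x^i$, which is independent of the centered vectors $\xi_i$ and $\xi_i^*$:
\begin{align*}
v^{-1/2}ED\varphi(x_v)[\xi_i]&=ED^2\varphi(x^i)[\xi_i,\xi_i]+\tfrac{\sqrt v}2ED^3\varphi(x^i)[\xi_i,\xi_i,\xi_i]+O(\mathcal R_i),\\
ED^2\varphi(x_v)[\xi_i^*,\xi_i^*]&=ED^2\varphi(x^i)[\xi_i,\xi_i]+O(\mathcal R_i),\\
ED^3\varphi(x_v)[\xi_i^*,\xi_i^*,\xi_i^*]&=ED^3\varphi(x^i)[\xi_i,\xi_i,\xi_i]+O(\mathcal R_i).
\end{align*}
Here $\mathcal R_i$ is the supremum of $E|D^4\varphi(x^i+a\xi_i)[u^1,\dots,u^4]|$ over $a\in[0,1]$ and $u^j\in\{\xi_i,\xi_i^*\}$. Use Lemma \ref{lem:smooth}(b), and then Lemma \ref{lem:smooth}(a) conditionally on all variables but $G$. The shift satisfies $|z_k|\le|W_k-\xi_{ik}|+2$, and this bound is independent of $(\xi_i,\xi_i^*)$. Therefore $\mathcal R_i\le C\eta^{-3}s^{-1}E|\xi_i|_4^4$.

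Since $\Cov(\mM_{jk},G_a)=\sum_iE\xi_{ij}\xi_{ik}\xi_{ia}$, a second integration by parts gives
\[
\sum_iED^3\varphi(x_v)[\xi_i^*,\xi_i^*,\xi_i^*]=s^{-1}E\langle D^2\varphi(x_v),\mM\rangle .
\]
Conditioning on $G$ shows that the distribution functions of $x_v$ and $G$ differ by at most $\Delta$. Hence $EI(x_v)\le C\eta+2\Delta$, and Lemma \ref{lem:smooth}(c) yields
\[
\Big|\frac d{dv}E\varphi(x_v)\Big|\le Cs^{-3/2}\big\{\sqrt\beta\,\eta^{-2}(\eta+\Delta)+\beta\eta^{-3}\big\}.
\]
The factor $s^{-3/2}=(1-v)^{-3/4}$ is integrable.

We now bound $P(W\le t)$ from above by $E\varphi(W)$. For the lower bound we use the function $\varphi$ built at a point $t'$ with $t'_k+\eta/(1+|t_k'|)=t_k$ for all $k$, which exists by continuity. With Lemma \ref{lem:anti}(a), this gives
\[
\Delta\le C\eta+C_1\sqrt\beta\,\eta^{-2}(\eta+\Delta)+C\beta\eta^{-3}.
\]
Take $\eta=\sqrt{2C_1}\,\beta^{1/4}$; the claim is trivial if this exceeds one. The coefficient of $\Delta$ on the right is then $1/2$, and (b) follows.
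\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
We may assume that $\omega$ is below a small absolute constant.

\emph{Rectangles.} Let $1_i=1\{|\xi_i|_4\le1\}$, $\nu_i=E\xi_i1_i=-E\xi_i(1-1_i)$ and $\bar W=\sum_i(\xi_i1_i-\nu_i)$. Outside an event of probability at most $\beta$, we have $W=\bar W+\sum_i\nu_i$, and $|\sum_i\nu_i|_4\le\beta$. Since $\|uu^\top\|_*=2|u|_4^2$, the covariance matrix $\bar\Sigma$ of $\bar W$ satisfies
\[
\|\Sigma-\bar\Sigma\|_*=\Big\|\sum_i\{E\xi_i\xi_i^\top(1-1_i)+\nu_i\nu_i^\top\}\Big\|_*\le4\beta .
\]
The summands of $\bar W$ are bounded by $2$, and their value of $\beta$ is at most $16\beta$. Apply in turn Lemma \ref{lem:clt}(b), Lemma \ref{lem:clt}(a) and Lemma \ref{lem:anti}(b).

\emph{Ellipsoids.} Fix weights $w\ge0$, $w\neq0$. Write $\langle x,y\rangle=\sum_kw_kx_ky_k$, with seminorm $\|\cdot\|$, and $M_w=(\sqrt{w_jw_k}M_{jk})_{j,k}$. Scale $w$ so that $|R_w|_2=1$. Then $|w|_2\le1$, and the Cauchy--Schwarz inequality gives
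\[
\|u\|\le|u|_4,\qquad |M_w|_2+|\operatorname{tr}M_w|\le\|M\|_* .
\]
In particular, $|\Sigma_w|_2\le2$.

Let $\zeta_i$ be independent centered Gaussian vectors with the covariances of the $\xi_i$, so that $\sum_iE\|\zeta_i\|^4\le3\beta$. Put $U(\xi)=\operatorname{tr}\Sigma_w+\sum_{i\ne j}\langle\xi_i,\xi_j\rangle$. The difference
\[
\|W+\delta\|^2-U(\xi)=\sum_i(\|\xi_i\|^2-E\|\xi_i\|^2)+2\langle\delta,W\rangle+\|\delta\|^2
\]
has $L^2$ norm at most $C\omega$, and so does $\|\sum_i\zeta_i\|^2-U(\zeta)$. Represent $\|\sum_i\zeta_i\|^2$ and $\|G\|^2$ as combinations of the same $\chi^2_1$ variables, with the ordered eigenvalues of $\Sigma_w$ and $R_w$ as coefficients. By the Hoffman--Wielandt inequality, their $L^2$ distance is also at most $C\omega$.

Let $g_\epsilon(u)=g((u-r)/\epsilon)$. As $U$ is affine in each argument, replacing $\xi_i$ by $\zeta_i$ one at a time gives
\[
|Eg_\epsilon(U(\xi))-Eg_\epsilon(U(\zeta))|\le C\epsilon^{-3}\sum_iE\{|\langle\xi_i,S_i\rangle|^3+|\langle\zeta_i,S_i\rangle|^3\},
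\]
where $S_i=\sum_{j<i}\zeta_j+\sum_{j>i}\xi_j$. We have $\sum_iE\langle\xi_i,S_i\rangle^2\le|\Sigma_w|_2^2$, and $E\langle u,S_i\rangle^4\le C\|u\|^4$ for fixed $u$. The first bound also holds with $\zeta_i$. By Cauchy--Schwarz, the right side is at most $C\epsilon^{-3}\sqrt\beta$. With Lemma \ref{lem:anti}(d), the error over ellipsoids is at most $C(\sqrt\epsilon+\omega/\epsilon+\omega^2/\epsilon^3)$. Take $\epsilon=\omega^{4/7}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:design}]
For (a), suppose that $h_j\le h_k$. We have $V^{\mX}_{jk}=\sum_\pm e_0^\top\hat\Gamma_{j\pm}^{-1}\hat\Psi_\pm\hat\Gamma_{k\pm}^{-1}e_0$, where
\[
\hat\Psi_\pm=\sqrt{\kappa_j\kappa_k}\sum_i\psi_{j\pm}(X_i/h_j)\psi_{k\pm}(X_i/h_k)^\top\sigma_{jk}(X_i).
\]
The entry $V_{jk}$ is the same expression with $\Gamma$ and $E\hat\Psi_\pm$. The summands are bounded and vanish unless $|X_i|\le h_j$. Hence $|E\hat\Psi_\pm|_2\le C\sqrt{\kappa_k/\kappa_j}$, and Rosenthal's inequality gives $E|\hat\Psi_\pm-E\hat\Psi_\pm|_2^4\le C\kappa_k^2$. Replacing the three factors one at a time and using \eqref{eq:Omega}, we find
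\begin{equation}\label{eq:VX}
E[|V^{\mX}_{jk}-V_{jk}|^41_\Omega]\le C\kappa_k^2\le C\kappa_j\kappa_k .
\end{equation}
Summation gives (a).

For (b), consider the right side of the cutoff and drop the subscripts $f$ and $+$. The slope of a fitted constant is zero, so we may subtract $\tilde F(0)-F(0)$ from $\tilde F-F$. The contribution of this side to $T_f^\circ$ is then $e_1^\top\hat\Gamma^{-1}U$, where
\[
U=\kappa^{3/2}\sum_{i,j}q(X_i,X_j),\qquad q(x,x')=\psi(x/h)\{1\{0<x'\le x\}-P(0<X_1\le x)\}.
\]
Let $\bar q(x')=Eq(X_1,x')$ and $U_0=\kappa^{3/2}n\sum_j\bar q(X_j)$, so that $E|U_0|_2^2\le C$.

The kernel $q-\bar q$ has mean zero in each argument, and $E|q(X_1,X_2)|_2^2\le Ch^2$. The off-diagonal terms of $U-U_0$ therefore have $L^2$ norm at most $C\kappa^{3/2}nh=C\sqrt\kappa$. The diagonal terms have $L^1$ norm of the same order. By \eqref{eq:Omega},
\[
E[|e_1^\top\hat\Gamma^{-1}U-e_1^\top\Gamma^{-1}U_0|1_\Omega]\le C\sqrt\kappa .
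\]
The left side of the cutoff is treated in the same way. The two linear terms add up to $\sqrt\kappa\sum_j\{L_f(X_j/h)-EL_f(X_j/h)\}$, which has variance $V_{ff}$ and Berry--Esseen error at most $C\sqrt\kappa$. By Markov's inequality, the remainder exceeds $\kappa^{1/4}$ with probability at most $C\kappa^{1/4}+P(\Omega^c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta=0$ for the first assertion and $\delta=T-T^\circ$ for the second. This vector is a function of $\mX$. On $\Omega$, Taylor's theorem gives $|\delta_k|\le C\sqrt{nh_k}\,h_k^{l+2}$ for $k\le d$ and $|\delta_f|\le C\sqrt{nh_f}\,h_f^{p+1}$. Thus $|\delta|_4\le C\Upsilon^{1/4}$. Read $\Upsilon$ as $0$ in the first assertion.

Given $\mX$ in $\Omega$, apply Theorem \ref{thm:free} to $\xi_i=(a_{ik}\eps_{ik})_{k\le d}$, with target $G_Z\sim N(0,V_Z)$. By \eqref{eq:a}, $\beta\le C\Lambda$. Lemma \ref{lem:design}(a) then gives $E[\omega1_\Omega]\le C(\Lambda+\Upsilon)^{1/4}$.

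Let $A\subset\R^{d+1}$ be a rectangle or an ellipsoid. Its section at a fixed value of the density coordinate is a set of the same type, and the density coordinate is a function of $\mX$. We may therefore replace the covariate block by a vector $G_Z$ independent of $\mX$. The cost is $P(\Omega^c)$ plus $CE[\omega1_\Omega]$ for rectangles, or plus $C(E[\omega1_\Omega])^{2/7}$ for ellipsoids.

The section of $A$ at a fixed value of $G_Z$ is an interval. By Lemma \ref{lem:design}(b), we may replace the density coordinate by an independent normal variable at a further cost of $C(\Lambda+\Upsilon)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nn}]
The coordinate $f$ is covered by Assumption \ref{a4} and Lemma \ref{lem:design}(b). Let $j,k\le d$, and take all expectations given $\mX$ in $\Omega$. For large $n$, each side of each window contains more than $J$ points.

(a) Let $d_i$ be the distance from $X_i$ to its farthest neighbor in $\mathcal N(i)$. If $|X_i|\le h_j$, then $d_i\le h_j$. Summing over spacings gives $\sum_{|X_i|\le h_j}d_i\le4Jh_j$. Since $\mu_j$, $\mu_k$ and $\sigma_{jk}$ are Lipschitz, $E\hat\eps_{ij}\hat\eps_{ik}=\sigma_{jk}(X_i)+O(d_i)$. Hence $|E\hat V_{jk}-V^{\mX}_{jk}|\le C\sqrt{\kappa_j\kappa_k}$, and this difference has $\|\cdot\|_*$ norm at most $C\Lambda$.

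Put $\zeta_{ik}=a_{ik}\hat\eps_{ik}$, so that $\hat V_Z=\sum_i\zeta_i\zeta_i^\top$ and $E\zeta_{ik}^4\le C\kappa_k^21\{|X_i|\le h_k\}$. Group the indices by the rank of $X_i$ modulo $2J+1$. Within each group the $\zeta_i$ are independent. The spaces $\ell_2$ and $\ell_4$ have type 2, meaning that $E|\sum_iY_i|_q^2\le C\sum_iE|Y_i|_q^2$ for independent centered $Y_i$ and $q=2,4$ \cite[Chapter 9]{LT}. It follows that
\[
E\|\hat V_Z-E\hat V_Z\|_*^2\le C\sum_iE|\zeta_i|_4^4\le C\Lambda .
\]
Together with Lemma \ref{lem:design}(a), this proves (a).

(b) Write $\hat V_{kk}-1=D_k+\nu_k$ with $\nu_k=E\hat V_{kk}-1$. By the proof of (a), $|\nu|_2\pto0$. As $E(T_k^\circ)^4\le C$, we have $\sum_kE[\{1+(T_k^\circ)^4\}\nu_k^2]\pto0$.

For $D_k$, let $\bar\xi_i=a_{ik}\eps_{ik}1\{|a_{ik}\eps_{ik}|\le1\}$ and $\bar T_k=\sum_i\bar\xi_i$. Outside an event of probability at most $C\Lambda$, $\bar T_k=T_k^\circ$ for all $k$. Since $|E\bar\xi_i|+E\bar\xi_i^2\le2E(a_{ik}\eps_{ik})^2$, we have $Ee^{\pm\bar T_k}\le C$.

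Let $Q$ be the law with density proportional to $e^{\pm\bar T_k}$. The observations remain independent under $Q$. The likelihood ratio of the $J+1$ observations that enter $\zeta_{ik}$ is bounded by $C$ and has variance at most $C\kappa_k$. Using the same groups as before,
\[
\Var_QD_k\le C\sum_iE\zeta_{ik}^4\le C\kappa_k,\qquad
|E_QD_k|\le C\sqrt{\kappa_k}\sum_i(E\zeta_{ik}^4)^{1/2}\le C\sqrt{\kappa_k}.
\]
Thus $E[(1+\bar T_k^4)D_k^2]\le CE[e^{|\bar T_k|}D_k^2]\le C\kappa_k$. Summing over $k$ proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tests}]
Write $\hat T=U+\theta$ with $U=T^\circ+\delta$. Because the orders have been raised, Taylor's theorem gives $|\delta|_4\le C\Upsilon^{1/4}$ on $\Omega$. The proof of Theorem \ref{thm:main} shows that $\rR(U,G)+\rE(U,G)\to0$. Put $\hat s_k=\hat V_{kk}^{-1/2}$, and let products of vectors be entrywise. By Lemma \ref{lem:nn}(a), $|\hat s^2-1|_2\pto0$.

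Lemma \ref{lem:nn}(b) and Lemma \ref{lem:anti}(c) give $\rR(\hat sU,G)\to0$. Moreover,
\[
\big||\hat sU|_2^2-|U|_2^2\big|\le|\hat s^2-1|_2\,|U|_4^2=o_p(\sqrt d)=o_p(|R|_2).
\]
By Lemma \ref{lem:anti}(d), the Kolmogorov distance between $|\hat sU|_2^2$ and $|G|_2^2$ tends to zero.

Given the data, let $G^*\sim N(0,\hat V)$, so that $\hat sG^*\sim N(0,\hat R)$. A Gaussian vector is a sum with arbitrarily small $\beta$. Theorem \ref{thm:free} and Lemma \ref{lem:nn}(a) thus give $\rR(G^*,G)+\rE(G^*,G)\pto0$. Also, the conditional mean of $\sum_k(1+G_k^{*4})(\hat s_k-1)^2$ tends to zero in probability. The two arguments of the previous paragraph therefore apply to $\hat sG^*$ as well.

Under $H_0$, $\tilde T=\hat sU$. Each statistic and its simulated counterpart are thus uniformly close in distribution to the same continuous law, and the rejection probability tends to $\alpha$.

In general, both $|\hat sU|_2^2$ and the sWald critical value equal $d+1+O_p(|R|_2)$, while $|\hat s\theta|_2^2=(1+o_p(1))|\theta|_2^2$. The cross term satisfies
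\[
|\theta^\top(\hat s^2U)|\le|\theta^\top T^\circ|+|\theta|_2\big(|\delta|_2+|\hat s^2-1|_4|U|_4\big)=O_p(|\theta|_2|R|_2^{1/2}),
\]
because $|V^{\mX}|_2=O_p(|R|_2)$ and $|R|_2\ge\sqrt{d+1}$. This proves the power claim for the sWald test. The Max critical value is at most $2\log(2(d+1)/\alpha)$, and $|\tilde T_k|=(1+o_p(1))|\theta|_\infty$ at a coordinate where $|\theta_k|$ is largest.
\end{proof}

In the next two proofs the weights $a_i=a_{ik}$ do not depend on $k$, and $P(\Omega^c)\le C/N$. We call $i$ \emph{central} if $|a_i|\ge c/\sqrt N$; on $\Omega$ there are at least $cN$ central indices. All auxiliary variables are mutually independent and independent of $\mX$.

\begin{proof}[Proof of Proposition \ref{prop:rate}]
Let $Z_{ik}=g_i+H_{ik}$ with $g_i$ standard normal. For $2\le k\le m+1$, let $H_{ik}$ take each of the values $\pm b\sqrt N$ with probability $\pi/2$, where $\pi=b^{-4}N^{-2}$, and let it be $0$ otherwise. For all other $k$, let $H_{ik}=0$. Then $EH_{ik}^4\le1$.

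We have $T_k=Y+D_k$, where $Y=\sum_ia_ig_i$, $D_k=\sum_ia_iH_{ik}$ and $D_1=0$. Given $\mX$ in $\Omega$, $Y$ is normal with variance in $[c,C]$. For the orthant $A=\{x_k\le0\text{ for all }k\le d\}$, it follows that
\[
\tfrac12-P(T\in A\mid\mX)\asymp E[\min\{1,\max_kD_k\}\mid\mX].
\]
The same relation holds for $G$, with $D_2,\dots,D_{m+1}$ replaced by independent normal variables whose standard deviation is of order $1/(b\sqrt N)$.

First take $m=\min\{d-1,\lfloor N\rfloor\}$ and $b=(m/N)^{1/4}$, so that $\pi=1/(mN)$. With probability at least $c$, exactly one $H_{ik}$ in the window is nonzero, its index $i$ is central, and $a_iH_{ik}>0$. The quantity for $T$ is therefore at least $cb$, while that for $G$ is at most $Cb\sqrt{\log(em)/m}$. This proves the claim when $m$ exceeds a constant $m_0$.

In the remaining case $d\le m_0+1$, take $m=1$ and $b=(\epsilon N)^{-1/4}$. The quantity for $T$ is at most $CN\pi b=C\epsilon^{3/4}N^{-1/4}$, and that for $G$ is at least $c\epsilon^{1/4}N^{-1/4}$. Choose $\epsilon$ small. In both cases the contribution of $\Omega^c$ is negligible for $N\ge N_0$.
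\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
(a) Let $B_i$ be Bernoulli with mean $\pi=\epsilon/N$, and for a large constant $A$ set
\[
Z_{ik}=g_{ik}+\operatorname{sgn}(X_i)AN^{1/4}(B_i-\pi).
\]
The $g_{ik}$ are centered normal, scaled so that the design with $A=0$ has $V_Z=I$. The fourth moments are at most $C(1+A^4)$.

With probability at least $1-2\epsilon$, $B_i=0$ whenever $|X_i|\le2h$. On that event and $\Omega$, $\hat V$ is the same as for $A=0$, and $\hat T_k=Y_k-\delta$ with $Y_k=\sum_ia_ig_{ik}$ and $\delta=2A\epsilon N^{-1/4}$. We now argue in the design with $A=0$. Since $\delta\to0$, the $O_p$ bounds below do not depend on $A$.

Given $\mX$, the pairs $(Y_k,\hat V_{kk})$ are i.i.d.\ with bounded moments of every fixed order. By \eqref{eq:VX} and the grouping in Lemma \ref{lem:nn}, the quantities $(E[Y_k^2\mid\mX]-1)^2$, $E[(\hat V_{kk}-1)^2\mid\mX]$ and $E[\hat V_{jk}^2\mid\mX]$, $j\ne k$, are all $O_p(1/N)$. Using $1/x\ge2-x$, Chebyshev's inequality and $\sqrt d\le d/\sqrt{\gamma N}$, we get
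\[
|\tilde T|_2^2\ge\sum_{k\le d}(Y_k-\delta)^2(2-\hat V_{kk})=d+4A^2\epsilon^2d/\sqrt N+O_p(d/\sqrt N).
\]
The critical value is at most $d+1+\sqrt{2/\alpha}\,|\hat R|_2$. Since $\hat R_{jk}^2\le4\hat V_{jk}^2+1\{\hat V_{jj}<1/2\}+1\{\hat V_{kk}<1/2\}$, we have $|\hat R|_2=O_p(d/\sqrt N)$. Taking $A$ large proves (a).

(b) Use the same design. By the same calculation, $\sum_{k\le d}T_k^2$ lies with probability at least $1-3\epsilon$ in a nonrandom interval of length $C_1d/\sqrt N$, where $C_1$ does not depend on $A$. On the other hand, $|V_Z|_2\ge cA^2\epsilon d/\sqrt N$. By Lemma \ref{lem:anti}(d), the Gaussian probability of that interval is less than $\epsilon$ for large $A$. Hence $2\rE(T,G)\ge1-4\epsilon\ge2/3$.

(c) Let $Z_{ik}=g_i+H_{ik}$ with $g_i$ standard normal. For $k\le\gamma N$, let $H_{ik}$ take each of the values $\pm\sqrt N$ with probability $\lambda/(2N^2)$, and let it be $0$ otherwise. For the other $k$, let $H_{ik}=0$. The fourth moments are at most $C(1+\lambda)$.

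Consider the observations with $|X_i|\le2h$. With probability $1-O(1/N)$, no covariate has two nonzero $H_{ik}$ among them, and any two nonzero entries belong to observations more than $2J$ ranks apart. Also, $\max|g_i|=O_p(\sqrt{\log N})$ over these observations. It follows that, uniformly in $j,k\le d$,
\[
|\hat T_k|\le\Big|\sum_ia_ig_i\Big|+C,\qquad \hat V_{jk}=v+u_k1\{j=k\}+o_p(1).
\]
Here $v>0$ is a constant and $u_k\ge0$, with $u_k\ge c$ if $H_{ik}\ne0$ for some central $i$. The Max statistic is thus bounded in probability, with bounds that do not depend on $\lambda$.

Given $\mX$, the number of covariates with a nonzero $H_{ik}$ at a central $i$ is binomial with mean at least $c\gamma\lambda$. Their pairwise correlations under $\hat R$ are at most $v/(v+c)+o_p(1)$. By Sudakov's minoration and Gaussian concentration \cite[Chapter 3]{LT}, the critical value tends to infinity in probability as $n\to\infty$ and then $\lambda\to\infty$. Take $\lambda$ large.
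\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
(a) Take $h_f=n^{-1/(2p+1)}$ and $h_k=\epsilon_n(n\sqrt d)^{-1/(2S+1)}$ for $k\le d$. Then
\[
\Lambda=\epsilon_n^{-1}(d/d_n^*)^{(4S+3)/(4S+2)}+o(1),\qquad \Upsilon=\epsilon_n^{4S+2}+o(1).
\]
Under $Q_{t_n}$ we have $R=I$ and $|\theta|_2^2/|R|_2\asymp\epsilon_n(t_n/t_n^*)^2$. Let $\epsilon_n\to0$ slowly and apply Proposition \ref{prop:tests}.

(b) The hypothesis is equivalent to $t_n^*=o(n^{-3S/(4S+3)})$. Choose $t=t_n=o(n^{-3S/(4S+3)})$ with $t_n/t_n^*\to\infty$. Consider the design
\[
Z_{ik}=m_t(X_i)-t^{-1/3}B_i+g_{ik},
\]
where $B_i$ is Bernoulli with mean $t^{1/3}m_t(X_i)\le t^{4/3}$ given $X_i$. Here $\mu_k\equiv0$, and the fourth moments are bounded. The covariance $\sigma_{jk}=1\{j=k\}+t^{-1/3}m_t-m_t^2$ has Lipschitz constant at most $Ct^{2/3-1/S}\le C$ on each side. This design therefore satisfies $H_0$ and our assumptions.

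Its sample coincides with a sample from $Q_t$ unless some $B_i=1$. That event has probability at most $nt^{4/3+1/S}\to0$. The rejection probabilities of any test under the two designs thus differ by $o(1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AOS} Y. Arai, T. Otsu and M. H. Seo. Regression discontinuity design with potentially many covariates. arXiv:2109.08351.
\bibitem{BS} R. R. Bahadur and L. J. Savage. The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27 (1956).
\bibitem{CCT} S. Calonico, M. D. Cattaneo and R. Titiunik. Robust nonparametric confidence intervals for regression-discontinuity designs. \emph{Econometrica} 82 (2014).
\bibitem{CJM} M. D. Cattaneo, M. Jansson and X. Ma. Simple local polynomial density estimators. \emph{J. Amer. Statist. Assoc.} 115 (2020).
\bibitem{CCK13} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41 (2013).
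\bibitem{CCK17} V. Chernozhukov, D. Chetverikov and K. Kato. Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45 (2017).
\bibitem{CCKK22} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} 50 (2022).
\bibitem{CCKK26} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474, version of 16 November 2026.
\bibitem{FK} X. Fang and Y. Koike. Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann. Appl. Probab.} 34 (2024).
\bibitem{FIS} K. Fusejima, T. Ishihara and M. Sawada. A unified test for regression discontinuity designs. arXiv:2205.04345.
\bibitem{KP} A. B. Kock and D. Preinerstorfer. A remark on moment-dependent phase transitions in high-dimensional Gaussian approximations. arXiv:2310.12863.
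\bibitem{KR} A. Kreiss and C. Rothe. Inference in regression discontinuity designs with high-dimensional covariates. arXiv:2110.13725.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Lee} D. S. Lee. Randomized experiments from non-random selection in U.S. House elections. \emph{J. Econometrics} 142 (2008).
\bibitem{McC} J. McCrary. Manipulation of the running variable in the regression discontinuity design: a density test. \emph{J. Econometrics} 142 (2008).
\bibitem{NSSU} A. Naumov, S. Samsonov, V. Spokoiny and V. Ulyanov. Effective-dimension bounds in the central limit theorem for centered Euclidean balls. arXiv:2610.12722.
\bibitem{Naz} F. Nazarov. On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807. Springer, 2003.
\bibitem{PR} V. Paulauskas and A. Ra\v{c}kauskas. \emph{Approximation Theory in the Central Limit Theorem: Exact Results in Banach Spaces}. Kluwer, 1989.
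\bibitem{XZW} M. Xu, D. Zhang and W. B. Wu. $L^2$ asymptotics for high-dimensional data. arXiv:1405.7244.
\bibitem{ZW} D. Zhang and W. B. Wu. Gaussian approximation for high dimensional time series. \emph{Ann. Statist.} 45 (2017).
\end{thebibliography}

\end{document}
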